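\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\link}{\mathrm{lk}}
\newcommand{\cone}{\mathrm{Cone}}
\newcommand{\claim}[1]{\medskip\noindent{\sf Claim #1:}}
\newcommand{\claimproof}{\smallskip\noindent$\triangleleft$ {\sf Proof:} }

\begin{document}

\title[Colored Injective Words]{Complexes of Colored Injective Words and Their Shellings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Delta$ be a finite simplicial complex. Jonsson and Welker proved that a shelling of a pure complex $\Delta$ gives rise to shellings of two kinds of complexes of injective words over $\Delta$, one defined by a partial order $P$ and the other by a commutation graph $G$. We consider their common generalization $\Gamma/G(\Delta,P)$. We also allow each letter to carry one of $m$ colors, which amounts to replacing $\Delta$ by its $m$-fold vertex inflation $\Delta_m$. We prove:
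\begin{itemize}
\item[$\triangleright$] Shellability passes from $\Delta$, pure or not, to $\Gamma/G(\Delta,P)$. The converse is true in dimensions at most $2$ and false in every higher dimension.
\item[$\triangleright$] For pure $\Delta$ and large $m$, the complexes $\Delta_m$ and $\Gamma/G(\Delta_m,P)$ are shellable if and only if $\Delta$ is homotopy Cohen-Macaulay. The required $m$ has no computable bound.
\item[$\triangleright$] If the number of colors may depend on the length of the word, one obtains in the same way a characterization of sequentially homotopy Cohen-Macaulay complexes.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a simplicial complex with finite nonempty vertex set $S$. We regard $S$ as an alphabet. An \emph{injective word} is a word $w$ without repeated letters, and its \emph{content} $c(w)$ is the set of its letters. The injective words with content in $\Delta$, ordered by the subword relation $\preceq$, form the face poset of a \emph{Boolean cell complex} $\Gamma(\Delta)$, that is, of a regular CW-complex whose closed cells are simplices. We do not distinguish between such a complex and its face poset. Every complex in this paper is finite and contains the empty cell.

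For a full simplex $\Delta$, the homology of $\Gamma(\Delta)$ was determined by Farmer \cite{Farmer}, and a shelling was found by Bj\"orner and Wachs \cite{BW83}. Jonsson and Welker \cite{JW} treated general $\Delta$ and introduced the first two of the following constructions.

\begin{itemize}
\item Let $P$ be a partial order on $S$. Call a word \emph{admissible} if $a$ precedes $b$ whenever both occur and $a<_P b$. The admissible words form a subcomplex $\Gamma(\Delta,P)$ of $\Gamma(\Delta)$.
\item Let $G=(S,E)$ be a simple graph. The \emph{commutation class} $[w]$ consists of the words reached from $w$ by repeatedly swapping consecutive letters that are not adjacent in $G$. These classes form a Boolean cell complex $\Gamma/G(\Delta)$, in which the faces of $[w]$ are the classes of the subwords of $w$.
\item Given both $P$ and $G$, the classes containing an admissible word form a subcomplex $\Gamma/G(\Delta,P)$ of $\Gamma/G(\Delta)$. It equals $\Gamma(\Delta,P)$ if $G$ is complete, $\Gamma/G(\Delta)$ if $P$ is an antichain, and $\Delta$ if $G$ has no edges.
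\item Write $[m]=\{1,\ldots,m\}$. Let $\Delta_m$ be the complex on $S\times[m]$ whose faces arise from faces of $\Delta$ by giving each vertex one color from $[m]$. Thus $\Delta_1\cong\Delta$, and $\Gamma(\Delta_m)$ is the complex of $m$-colored injective words over $\Delta$. More generally, let $d=\dim\Delta$ and let $\mathbf m=(m_0\geq\cdots\geq m_d)$ be a sequence of positive integers. Then $\Delta_{\mathbf m}$ denotes the subcomplex of $\Delta_{m_0}$ in which a $k$-dimensional face may only use colors from $[m_k]$.
\end{itemize}

The complex $\Delta_m$ is an inflation of $\Delta$ in the sense of Wachs; see \cite{BWW05}. The complexes $\Delta_{V,W}$ from algebraic $K$-theory discussed in \cite[Section 3]{JW} are of this form over a finite field.

The main theorem of Jonsson and Welker \cite[Theorem 1.2]{JW} states that $\Gamma(\Delta,P)$ and $\Gamma/G(\Delta)$ are shellable whenever $\Delta$ is pure and shellable. They also show that both constructions preserve the usual Cohen-Macaulay (CM) properties. The topological side has since been developed by Randal-Williams and Wahl \cite[Proposition 2.14]{RWW}, by Chach\'olski, Levi and Meshulam \cite{CLM}, who determine the homotopy type of $\Gamma(\Delta)$, and by Ayzenberg and Khoroshavkina \cite{AK}, who show that a wide class of generalized inflations preserves the homotopy CM property. Shellings for complexes of pattern-avoiding words over a simplex are given by Elizalde, Hanlon and Hersh \cite{EHH}. In these results a topological hypothesis on $\Delta$ leads to a topological conclusion. We show that, with enough colors, it leads to a shelling.

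We prove four theorems; the terminology is recalled in Sections \ref{lem-sec} and \ref{cm-sec}. The first one merges the two parts of \cite[Theorem 1.2]{JW} and removes the assumption of purity.

\begin{theorem}\label{shell-thm}
If $\Delta$ is shellable, not necessarily pure, then $\Gamma/G(\Delta,P)$ is shellable for every partial order $P$ and every graph $G$ on $S$.
\end{theorem}

Our principal result replaces shellability of $\Delta$ by a condition that is also necessary.

\begin{theorem}\label{cm-thm}
For a pure simplicial complex $\Delta$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Delta$ is homotopy CM.
\item[(ii)] $\Delta_m$ is shellable for all sufficiently large $m$.
\item[(iii)] For all sufficiently large $m$, the complex $\Gamma/G(\Delta_m,P)$ is shellable for every partial order $P$ and every graph $G$ on $S\times[m]$.
\item[(iv)] $\Gamma/G(\Delta_m,P)$ is shellable for some $m$, $P$ and $G$.
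\end{itemize}
\end{theorem}

The nonpure version reads as follows.

\begin{theorem}\label{scm-thm}
For any simplicial complex $\Delta$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Delta$ is sequentially homotopy CM.
\item[(ii)] $\Delta_{\mathbf m}$ is shellable for some $\mathbf m$.
\item[(iii)] For some $\mathbf m$, the complex $\Gamma/G(\Delta_{\mathbf m},P)$ is shellable for every partial order $P$ and every graph $G$ on $S\times[m_0]$.
\item[(iv)] $\Gamma/G(\Delta_{\mathbf m},P)$ is shellable for some $\mathbf m$, $P$ and $G$.
\end{itemize}
\end{theorem}

The last theorem settles the converse of Theorem \ref{shell-thm} in every dimension. It also shows that in Theorem \ref{cm-thm} one can neither bound $m$ effectively nor drop purity.

\begin{theorem}\label{sharp-thm}
\
\begin{itemize}
\item[(i)] If $\dim\Delta\leq 2$ and $\Gamma/G(\Delta,P)$ is shellable for some $P$ and $G$, then $\Delta$ is shellable.
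\item[(ii)] For every $d\geq 3$ there is a pure $d$-dimensional complex $\Delta$ that is not shellable although $\Gamma(\Delta)$ is. Moreover, the links of faces in pure complexes $\Delta$ with shellable $\Gamma(\Delta)$ are exactly the homotopy CM complexes.
\item[(iii)] Fix $d\geq 2$. For homotopy CM complexes of dimension $d$, the least $m$ in Theorem \ref{cm-thm}\,(iv) is not bounded by any computable function of $\#S$.
\item[(iv)] There is a $3$-dimensional sequentially homotopy CM complex $\Delta$ such that $\Gamma/G(\Delta_m,P)$ is not shellable for any $m$, $P$ and $G$.
\end{itemize}
\end{theorem}

The equivalence of (i) and (ii) in Theorem \ref{cm-thm} concerns simplicial complexes only, and it appears to be new. It resembles the theorem of Adiprasito and Benedetti \cite{AB} that a PL sphere becomes shellable after sufficiently many barycentric subdivisions. Subdivision alone cannot serve our purpose, since no triangulation of the dunce hat is shellable. That inflation preserves shellability is due to Moradi and Khosh-Ahang \cite{MK}. The converse is asserted in \cite[Corollary 2.15]{RM}, but it is false; Example \ref{dunce-ex} gives a counterexample that can be checked by hand.

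\section{Preparatory lemmas}\label{lem-sec}

We will shell differences of complexes, so we set up the definitions for an arbitrary family $\mathcal F$ of cells in a Boolean cell complex.

An ordered partition $\mathcal F_1,\ldots,\mathcal F_r$ of $\mathcal F$, possibly with empty parts, is \emph{monotone} if $\alpha\in\mathcal F_i$, $\beta\in\mathcal F_j$ and $\alpha\preceq\beta$ imply $i\leq j$. A \emph{shelling} of $\mathcal F$ is a monotone partition into intervals $[\sigma_1,\tau_1],\ldots,[\sigma_r,\tau_r]$ of the ambient complex such that each $\tau_i$ is maximal in $\mathcal F$. If a shelling exists, $\mathcal F$ is \emph{shellable}. If moreover all $\tau_i$ have dimension $d$, it is \emph{$d$-shellable}. The empty family is $d$-shellable for every $d$.

For a complex, a shelling amounts to an order of the maximal cells in which the faces of $\tau_i$ lying in no earlier maximal cell form an interval. This is shellability in the sense of \cite{BW96}, and for pure complexes it is the notion used in \cite{JW}. We will use that the skeleta of a shellable simplicial complex are shellable \cite[Theorem 2.9]{BW96}.

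We write $V(X)$ for the vertex set of a simplicial complex $X$, $2^\tau$ for the full simplex on $\tau$, and $\partial\tau=2^\tau\setminus\{\tau\}$. For families of sets on disjoint ground sets, put
$$\mathcal F*\mathcal G=\{\alpha\cup\beta:\alpha\in\mathcal F,\ \beta\in\mathcal G\}.$$
We abbreviate $\{\rho\}*\mathcal F$ by $\rho+\mathcal F$, or by $z+\mathcal F$ if $\rho=\{z\}$, and we set $\cone_z(\mathcal F)=\mathcal F\cup(z+\mathcal F)$. Thus the faces of $X$ containing $\rho$ form the family $\rho+\link_X(\rho)$.

Let $\mathcal F$ be a family of subsets of $S$ and let $p:V\to S$ be a map of finite sets. Define
$$\mathcal F[V]=\{\alpha\subseteq V: p\text{ is injective on }\alpha\text{ and }p(\alpha)\in\mathcal F\}.$$
If $p$ is onto, we call $\mathcal F[V]$ an \emph{inflation} of $\mathcal F$. For example, $\Delta_m=\Delta[S\times[m]]$. The following facts are standard for complexes.

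\begin{lemma}\label{basic-lem}
\
\begin{itemize}
\item[(i)] If $\mathcal F$ has a monotone partition into shellable families whose maximal members are maximal in $\mathcal F$, then $\mathcal F$ is shellable. In particular, a family with a monotone partition into $d$-shellable families is $d$-shellable.
\item[(ii)] Let $\mathcal F$ be shellable. The members of $\mathcal F$ that contain a given set of vertices form a shellable family, and so do those that lie above a given cell. In particular, vertex links in a $d$-shellable simplicial complex are $(d-1)$-shellable.
\item[(iii)] If the families of sets $\mathcal F$ and $\mathcal G$ are $d$-shellable and $e$-shellable, respectively, then $\mathcal F*\mathcal G$ is $(d+e+1)$-shellable.
\item[(iv)] An inflation of a $d$-shellable family of sets is $d$-shellable.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), concatenate the shellings. In (ii), the subfamily meets each interval of a shelling either not at all or in an interval with the same top. For (iii), order the joins of the intervals lexicographically.

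For (iv), the inflations of the intervals of a shelling form a monotone partition. The inflation of $[\sigma,\tau]$ is a join with one factor for each $s\in\tau$. This factor consists of the singletons in $p^{-1}(s)$, together with $\emptyset$ if $s\notin\sigma$, so it is $0$-shellable. Now apply (iii) and (i).
\end{proof}

The next lemma is a form of the rearrangement principle of \cite{BW96}.

\begin{lemma}\label{first-lem}
Let $[\sigma_1,\tau_1],\ldots,[\sigma_r,\tau_r]$ be a shelling of a Boolean cell complex. If $\rho\in[\sigma_i,\tau_i]$ and $\rho\preceq\tau_j$, then $\dim\tau_j\leq\dim\tau_i$.
\end{lemma}

\begin{proof}
We have $j\geq i$, and we use induction on $j$. If $j>i$, then $\rho$ lies in a codimension one face $\tau'$ of $\tau_j$ that does not contain $\sigma_j$. Hence $\tau'\preceq\tau_l$ for some $l<j$, and $\tau'\neq\tau_l$ because $\tau'$ is not maximal. So $\dim\tau_j\leq\dim\tau_l\leq\dim\tau_i$.
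\end{proof}

The \emph{stellar subdivision} of a simplicial complex $B$ at a nonempty face $\rho$ replaces $\rho+\link_B(\rho)$ by $z+(\partial\rho*\link_B(\rho))$, where $z$ is a new vertex. For a subcomplex $A$ of $B$, a \emph{subdivision of $B$ away from $A$} will mean the result of a finite sequence of stellar subdivisions at faces not in $A$. It still contains $A$. We need a relative version of the classical fact that stellar subdivisions preserve shellability; compare \cite{PB}.

\begin{lemma}\label{stellar-lem}
Let $B'$ be a subdivision of $B$ away from $A$. If $B\setminus A$ is $d$-shellable, then so is $B'\setminus A$.
\end{lemma}

\begin{proof}
It suffices to treat one stellar subdivision, at $\rho$ and with new vertex $z$. Define $\kappa:B'\to B$ by $\kappa(\alpha)=(\alpha\setminus\{z\})\cup\rho$ if $z\in\alpha$, and $\kappa(\alpha)=\alpha$ otherwise. This map preserves inclusion and $\kappa^{-1}(A)=A$. So the preimages of the intervals $[\sigma,\tau]$ of a shelling of $B\setminus A$ form a monotone partition of $B'\setminus A$.

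If $\rho\not\subseteq\tau$, the preimage of $[\sigma,\tau]$ is $[\sigma,\tau]$. Otherwise write $\rho=\{x_1,\ldots,x_k\}$ with the elements of $\sigma\cap\rho$ listed first. Split the preimage according to the least $i$ with $x_i\notin\alpha$. This partition is monotone. Its $i$th part is the interval with top $(\tau\setminus\{x_i\})\cup\{z\}$ and bottom $(\sigma\setminus\rho)\cup\{x_1,\ldots,x_{i-1}\}$, where $z$ is added to the bottom if $x_i\in\sigma$.
\end{proof}

\section{Shellable complexes}

A word $w$ orients the subgraph of $G$ induced on $c(w)$, each edge pointing from the earlier letter to the later one. We quote two elementary facts.

\begin{lemma}[{\cite[Sections 2 and 3]{JW}}]\label{JW-lem}
\
\begin{itemize}
\item[(i)] Two injective words with the same content lie in the same commutation class if and only if they induce the same orientation.
\item[(ii)] If $w$ is admissible and $c(w)\subseteq\tau\subseteq S$, then $w$ is a subword of an admissible word with content $\tau$.
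\end{itemize}
\end{lemma}

Accordingly, we view a cell $D$ of $\Gamma/G(\Delta,P)$ as a digraph on its content $c(D)$. Its faces are the induced subgraphs $D|_\rho$. A cell is maximal exactly when its content is maximal in $\Delta$.

The proof below orders the regions of a graphic hyperplane arrangement by means of a generic convex function. Ordering regions by their distance from a generic point is an idea used by Lofano and Paolini \cite{LP} for Salvetti complexes. We add a barrier term to take care of $P$.

\begin{proof}[Proof of Theorem {\rm\ref{shell-thm}}]
Assume first that $\Delta=2^S$. Put
$$C=\{x\in\reals^S: x_a<x_b\text{ whenever }a<_Pb\},$$
and for a cell $D$ put
$$C_D=\{x\in C: x_a\leq x_b\text{ for every arc }a\to b\text{ of }D\}.$$
The set $C_D$ is convex and closed in $C$, and it has nonempty interior by Lemma \ref{JW-lem}\,(ii). Hence the points with distinct coordinates are dense in it. Sorting the coordinates of such a point gives a maximal cell above $D$. It follows that
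\begin{equation}\label{cover-eq}
C_D=\bigcup\,\{C_T: T\text{ maximal},\ T\succeq D\}.
\end{equation}

For $t\in\reals^S$ consider the functions
$$\psi(x)=\sum_{a\in S}x_a^2+\sum_{a<_Pb}\frac{1}{x_b-x_a},\qquad \phi(x)=\psi(x)-\langle t,x\rangle$$
on $C$. The function $\phi$ is smooth and strictly convex, and its sublevel sets are compact. So it has a unique minimum point on each $C_D$. For $H\subseteq E$, let $L_H$ be the subspace of $\reals^S$ on which $x_a=x_b$ for all $\{a,b\}\in H$.

\claim{1} We can choose $t$ such that the following holds for every $H$. If $x\in L_H\cap C$ and $\nabla\phi(x)\perp L_H$, then $\partial\phi/\partial x_a$ is nonzero at $x$ for every endpoint $a$ of an edge in $H$.

\claimproof If the condition fails for $H$ and $a$, then $t$ is in the image of the smooth map
$$(L_H\cap C)\times\{y\in L_H^\perp:y_a=0\}\to\reals^S,\qquad (x,y)\mapsto\nabla\psi(x)-y.$$
The coordinate $y_a$ does not vanish identically on $L_H^\perp$. So the domain is empty or has dimension $\#S-1$, and the image has measure zero. There are only finitely many pairs $(H,a)$. $\triangleright$

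\medskip
Fix such a $t$. For a maximal cell $T$, let $x^T$ be the minimum point of $\phi$ on $C_T$. Let $H_T$ be the set of edges $\{a,b\}\in E$ with $x^T_a=x^T_b$, and let $R_T$ be the set of their endpoints. Order the maximal cells by increasing value of $\phi(x^T)$, breaking ties arbitrarily.

\claim{2} The face $T|_\rho$ lies in an earlier maximal cell if and only if $R_T\not\subseteq\rho$.

\claimproof Write $D=T|_\rho$. Suppose that $a\in R_T\setminus\rho$. A neighborhood of $x^T$ in $L_{H_T}$ lies in $C_T$, so $\nabla\phi(x^T)\perp L_{H_T}$. By Claim 1, a suitable small change of the coordinate $x_a$ decreases $\phi$. The new point is in $C_D$ because $a\notin\rho$. By \eqref{cover-eq}, some maximal $T'\succeq D$ satisfies $\phi(x^{T'})<\phi(x^T)$.

Now suppose that $R_T\subseteq\rho$. Then $C_D$ and $C_T$ agree near $x^T$. By convexity, $x^T$ is the unique minimum point of $\phi$ on $C_D$. Let $T'\succeq D$ be maximal with $\phi(x^{T'})\leq\phi(x^T)$. Then $x^{T'}=x^T$, so $T$ and $T'$ agree on the edges outside $H_T$. They agree on $H_T$ as well, since these edges lie in $\rho$. Thus $T'=T$. $\triangleright$

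\medskip
Claim 2 proves the theorem for a simplex. In general, take a shelling $[\sigma_1,\tau_1],\ldots,[\sigma_r,\tau_r]$ of $\Delta$, and let $\mathcal F_i$ be the family of cells with content in $[\sigma_i,\tau_i]$. This is a monotone partition. The family $\mathcal F_i$ consists of those cells of $\Gamma/G(2^{\tau_i},P)$ that contain all vertices of $\sigma_i$, where $P$ and $G$ are restricted to $\tau_i$. It is shellable by Lemma \ref{basic-lem}\,(ii), and its maximal members have content $\tau_i$. Lemma \ref{basic-lem}\,(i) finishes the proof.
\end{proof}

\section{Homotopy Cohen-Macaulay complexes, pure and nonpure}\label{cm-sec}

For a complex $X$, let $X^{\langle r\rangle}$ be the subcomplex generated by the cells of dimension at least $r$, and let $X^{[r]}$ be the subcomplex generated by the cells of dimension exactly $r$. Following \cite{BWW09}, we call a simplicial complex $\Delta$ \emph{sequentially homotopy CM} if $(\link_\Delta(\sigma))^{\langle r\rangle}$ is $(r-1)$-connected for all $\sigma\in\Delta$ and $0\leq r\leq\dim\link_\Delta(\sigma)$. If $\Delta$ is also pure, it is \emph{homotopy CM}. Both properties pass to links.

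If $\Delta$ is sequentially homotopy CM and $0\leq k\leq\dim\Delta$, then $\Delta^{[k]}$ is homotopy CM. Indeed, the link of $\sigma$ in $\Delta^{[k]}$ is the $r$-skeleton of $(\link_\Delta(\sigma))^{\langle r\rangle}$ for $r=k-\#\sigma$.

We begin with the easy direction of Theorems \ref{cm-thm} and \ref{scm-thm}.

\begin{lemma}\label{retract-lem}
Let $\Gamma$ be a shellable Boolean cell complex and $\Delta$ a simplicial complex. Suppose that $\iota:\Delta\to\Gamma$ and $\pi:\Gamma\to\Delta$ preserve order and dimension, and that $\pi\iota$ is the identity. Then $\Delta$ is sequentially homotopy CM.
\end{lemma}

\begin{proof}
Let $\sigma\in\Delta$ and $0\leq r\leq\dim\link_\Delta(\sigma)$. The cells of $\Gamma$ above $\iota(\sigma)$ form the face poset of a Boolean cell complex $L$, whose empty cell is $\iota(\sigma)$. It is shellable by Lemma \ref{basic-lem}\,(ii). By Lemma \ref{first-lem}, the intervals of a shelling of $L$ whose tops have dimension at least $r$ form a shelling of $L^{\langle r\rangle}$. So $L^{\langle r\rangle}$ is built from a simplex by attaching simplices of dimension at least $r$, each along its whole boundary or along a cone. Hence it is $(r-1)$-connected. The maps $\iota$ and $\pi$ exhibit $(\link_\Delta(\sigma))^{\langle r\rangle}$ as a retract of $L^{\langle r\rangle}$, so it is $(r-1)$-connected too.
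\end{proof}

For the other direction, the topological input is the relative simplicial approximation theorem of Zeeman \cite{Zeeman}. It implies the following. If $A\subseteq B$, and a simplicial map $A\to\Delta$ extends continuously to $|B|$, then it extends simplicially to some iterated barycentric subdivision of $B$ modulo $A$. Each such barycentric subdivision consists of stellar subdivisions at all faces outside $A$, in order of decreasing dimension. So the result is a subdivision away from $A$ in our sense.

A simplicial map is \emph{nondegenerate} if it is injective on every face. The proof of the next lemma is the ``bad simplex'' argument known from homological stability; compare \cite[Theorem 2.4]{GRW}. The point for us is that it needs only stellar subdivisions.

\begin{lemma}\label{approx-lem}
Let $\Delta$ be homotopy CM of dimension $d\geq0$, and let $A\subseteq B$ be simplicial complexes with $\dim B\leq d$. Every nondegenerate map $f:A\to\Delta$ extends to a nondegenerate map on some subdivision of $B$ away from $A$.
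\end{lemma}

\begin{proof}
We use induction on $d$. Since $\Delta$ is $(d-1)$-connected, $f$ extends continuously to $|B|$. By Zeeman's theorem we may assume that $f$ has been extended to a simplicial map $B\to\Delta$.

Call a nonempty face $\rho$ \emph{bad} if each of its vertices has the same image as another vertex of $\rho$. If no face is bad, as is the case for $d=0$, then $f$ is nondegenerate. Otherwise choose an inclusion maximal bad face $\rho$, and note that $\rho\notin A$. It suffices to reduce the number of bad faces by a subdivision away from $A$.

By maximality, $f$ maps $L=\link_B(\rho)$ nondegenerately to $\link_\Delta(f(\rho))$. The latter complex is homotopy CM of dimension $d-\#f(\rho)<d$, and
$$0\leq\dim\cone_z(L)\leq d-\#\rho+1\leq d-\#f(\rho).$$
By induction, $f|_L$ extends to a nondegenerate map $g:N\to\link_\Delta(f(\rho))$, where $N$ is a subdivision of $\cone_z(L)$ away from $L$. We take $z$ and all further new vertices outside $V(B)$, and put
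$$B'=\bigl(B\setminus(\rho+L)\bigr)\cup(\partial\rho*N).$$

This is a subdivision of $B$ away from $A$. Indeed, for $N=\cone_z(L)$ it is the stellar subdivision at $\rho$. At every later stage, a face $\beta\in N\setminus L$ contains a new vertex, so its link in $B'$ is $\partial\rho*\link_N(\beta)$. Subdividing $N$ at $\beta$ therefore has the same effect on $B'$ as subdividing $B'$ at $\beta$.

Since $g$ takes values in $\link_\Delta(f(\rho))$, the maps $f$ and $g$ combine to a simplicial map $B'\to\Delta$. In a face of $\partial\rho*N$, a vertex of $N$ shares its image with no other vertex. So no new face is bad, and the bad face $\rho$ has disappeared.
\end{proof}

We come to the central statement. For the induction to work, we must prove that any prescribed beginning of a shelling can be completed.

\begin{proposition}\label{extend-prop}
Let $\Delta$ be homotopy CM of dimension $d\geq 0$, with vertex set $S$. Let $Y$ be a $d$-shellable simplicial complex and $p:Y\to\Delta$ a nondegenerate map. Then there is a number $M$ with the following property. If $V\supseteq V(Y)$ is finite and $p$ is extended to a map $V\to S$ whose fibers all have at least $M$ elements, then $\Delta[V]\setminus Y$ is $d$-shellable.

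In particular, every inflation of $\Delta$ with sufficiently large fibers is $d$-shellable.
\end{proposition}

\begin{proof}
The last sentence follows by taking $Y$ to be a $d$-simplex. We prove the main assertion by induction on $d$. For $d=0$ the family $\Delta[V]\setminus Y$ consists of vertices, and there is nothing to show.

Let $d\geq1$. The plan is to enlarge $Y$ to a shellable complex $X$ containing a whole inflation of $\Delta$. The remaining vertices of $X$ have incomplete links. We give each of them a twin, after which their links can be completed one at a time by induction.

Let $F$ be the first maximal face in a shelling of $Y$, so that $Y\setminus2^F$ is $d$-shellable. We apply the induction hypothesis to $\partial F\to\Delta^{[d-1]}$ and to the vertex links of $\Delta$. This gives a finite set $V_0$ with $V_0\cap V(Y)=F$, and a surjection $p:V_0\to S$ extending $p|_F$, such that:
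\begin{itemize}
\item[(a)] for $\Sigma=\Delta^{[d-1]}[V_0]$, the family $\Sigma\setminus\partial F$ is $(d-1)$-shellable, and hence so is $\Sigma$;
\item[(b)] $\link_\Delta(s)[W]$ is $(d-1)$-shellable for every $s\in S$ and every extension of $p$ to a finite set $W\supseteq V_0$.
\end{itemize}
Put $A=\Delta[V_0]$. Whenever $p$ is defined on $W\cup\{v\}$ and $v\notin W$, we have
\begin{equation}\label{add-eq}
\Delta[W\cup\{v\}]\setminus\Delta[W]=v+\link_\Delta(p(v))[W].
\end{equation}
Adding one vertex at a time, we deduce from (b):
\begin{itemize}
\item[(c)] $\Delta[W]\setminus A$ is $d$-shellable for every $W$ as in (b).
\end{itemize}

\claim{1} There is a simplicial complex $X\supseteq Y\cup A$, with a nondegenerate extension $p:X\to\Delta$, such that both $X\setminus Y$ and $X\setminus A$ are $d$-shellable.

\claimproof Let $B=A\cup\cone_z(\Sigma)$ for a new vertex $z$. By (a), the family $B\setminus A=z+\Sigma$ is $d$-shellable. So is $B\setminus2^F$, because
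$$z+\partial F,\qquad\cone_z(\Sigma\setminus\partial F),\qquad\{\tau\in A:\dim\tau=d,\ \tau\neq F\}$$
is a monotone partition of it into $d$-shellable families.

By Lemma \ref{approx-lem}, the map $p:A\to\Delta$ extends nondegenerately to a subdivision $B'$ of $B$ away from $A$. This subdivision is also away from $2^F$. By Lemma \ref{stellar-lem}, both $B'\setminus A$ and $B'\setminus2^F$ are $d$-shellable.

Take all new vertices outside $V(Y)$, so that $Y\cap B'=2^F$, and let $X=Y\cup B'$. Then $X\setminus Y=B'\setminus2^F$, while $X\setminus A$ has the monotone partition $B'\setminus A$, $Y\setminus2^F$. $\triangleright$

\medskip
Since $Y$ and $X\setminus Y$ are $d$-shellable, so is $X$. Put $U=V(X)\setminus V_0$. As $p$ is nondegenerate, a face of $X$ belongs to $A$ if and only if it avoids $U$.

Let $U'=\{u':u\in U\}$ be a set of new vertices and $\widetilde V=V_0\cup U\cup U'$. Let $q:\widetilde V\to V(X)$ send $u'$ to $u$ and fix $V(X)$. Inflations of families on $V(X)$ will be formed with respect to $q$; note that $q$ is already surjective on $V_0\cup U'$. Put $\widetilde X=X[\widetilde V]$. Setting $p(u')=p(u)$, we obtain a nondegenerate map $p:\widetilde X\to\Delta$.

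\claim{2} The family $\mathcal G$ of faces of $\widetilde X$ that meet both $U$ and $U'$ is $d$-shellable.

\claimproof Fix a shelling of $X\setminus A$. For $\alpha\in\mathcal G$, the face $q(\alpha)$ meets $U$, so it lies in an interval $[\sigma,\tau]$ of this shelling. Partition $\mathcal G$ first according to this interval, and then according to $\widetilde\sigma=\alpha\cap q^{-1}(\sigma)$. Faces with the same interval and different $\widetilde\sigma$ are incomparable, so the partition is monotone.

Consider the part given by $[\sigma,\tau]$ and $\widetilde\sigma$, and let $O=2^{\tau\setminus\sigma}[\widetilde V]$. Since $\sigma\notin A$, the set $\widetilde\sigma$ meets at least one of $U$ and $U'$. If it meets both, the part is $\widetilde\sigma+O$, which is $d$-shellable by Lemma \ref{basic-lem}.

Otherwise we may assume by symmetry that $\widetilde\sigma$ meets $U'$ but not $U$. Then the part is
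$$\widetilde\sigma+\{\beta\in O:\beta\cap U\neq\emptyset\}.$$
Write $(\tau\setminus\sigma)\cap U=\{t_1,\ldots,t_l\}$, and split the part according to the largest $j$ with $t_j\in\beta$. This partition is monotone, and its $j$th piece is
$$(\widetilde\sigma\cup\{t_j\})+2^{\tau\setminus(\sigma\cup\{t_j\})}\bigl[V_0\cup U'\cup\{t_1,\ldots,t_{j-1}\}\bigr].$$
The second term is an inflation of a simplex, so the piece is $d$-shellable. $\triangleright$

\medskip
Write $U=\{u_1,\ldots,u_n\}$ and $U_i=\{u_1,\ldots,u_{i-1}\}$, and define
$$Y_i=\link_X(u_i)[V_0\cup U'\cup U_i].$$
This is an inflation of a vertex link of $X$, and hence is $(d-1)$-shellable. The map $p$ sends it nondegenerately to $\link_\Delta(p(u_i))$. Let $M_i$ be the number that the induction hypothesis provides for this map, and set
$$M=\#\widetilde V+\max_i M_i.$$

Now let $V$ be as in the proposition. After renaming the elements of $\widetilde V\setminus V(Y)$, we may assume that $\widetilde V\subseteq V$, compatibly with $p$. Put $W=V\setminus U$. Then $W\supseteq V_0\cup U'$, and each fiber of $W\to S$ has at least $\max_iM_i$ elements.

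\claim{3} The family $\Delta[V]\setminus(\widetilde X\cup\Delta[W])$ is $d$-shellable.

\claimproof Every member meets $U$. Partition the family monotonically according to the largest $i$ such that $u_i$ belongs to the face. For $\beta\subseteq W\cup U_i$, we have $\beta\cup\{u_i\}\in\widetilde X$ if and only if $\beta\in Y_i$. So by \eqref{add-eq} the $i$th part is
$$u_i+\bigl(\link_\Delta(p(u_i))[W\cup U_i]\setminus Y_i\bigr).$$
It is $d$-shellable by the choice of $M_i$. $\triangleright$

\medskip
Finally, consider the chain of complexes
$$Y\ \subseteq\ X\ \subseteq\ X\cup\Delta[W]\ \subseteq\ \widetilde X\cup\Delta[W]\ \subseteq\ \Delta[V].$$
The first difference is $d$-shellable by Claim 1. The second is $\Delta[W]\setminus A$, which is $d$-shellable by (c). A face of $\widetilde X$ lies in $X$ exactly when it avoids $U'$, and in $\Delta[W]$ exactly when it avoids $U$. So the third difference is the family $\mathcal G$ of Claim 2. The fourth is treated in Claim 3. By Lemma \ref{basic-lem}\,(i), the family $\Delta[V]\setminus Y$ is $d$-shellable.
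\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{cm-thm}}]
Proposition \ref{extend-prop} shows that (i) implies (ii), and Theorem \ref{shell-thm} shows that (ii) implies (iii). Trivially (iii) implies (iv).

Assume (iv), and fix a linear extension of $P$. For $\sigma\in\Delta$, let $\iota(\sigma)$ be the class of the word that lists $\sigma\times\{1\}$ in this order. Let $\pi$ send a cell to its content with the colors erased. Lemma \ref{retract-lem} now gives (i).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{scm-thm}}]
Only the implication from (i) to (ii) needs a new argument. Let $d=\dim\Delta$. Each $\Delta^{[k]}$ is homotopy CM. We choose $m_d,\ldots,m_0$ in this order so that $X_k=(\Delta^{[k]})_{m_k}$ is $k$-shellable.

Theorem \ref{cm-thm} provides $m_d$. Suppose that $m_{k+1}$ has been chosen, and let $Z_k$ be the $k$-skeleton of $X_{k+1}$. It is $k$-shellable and maps nondegenerately to $\Delta^{[k]}$. By Proposition \ref{extend-prop}, there is an $m_k\geq m_{k+1}$ such that $X_k\setminus Z_k$ is $k$-shellable. Then $X_k$ is $k$-shellable as well.

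We have $\Delta_{\mathbf m}=X_d\cup\cdots\cup X_0$ and $X_k\cap(X_d\cup\cdots\cup X_{k+1})=Z_k$. Hence
$$X_d,\quad X_{d-1}\setminus Z_{d-1},\quad\ldots,\quad X_0\setminus Z_0$$
is a monotone partition of $\Delta_{\mathbf m}$. A $k$-dimensional member of $X_k\setminus Z_k$ lies in no $X_j$ with $j>k$, so it is maximal in $\Delta_{\mathbf m}$. Lemma \ref{basic-lem}\,(i) applies.
\end{proof}

Theorem \ref{scm-thm} and Lemma \ref{retract-lem} also give a description that does not mention colors.

\begin{corollary}
A simplicial complex $\Delta$ is sequentially homotopy CM if and only if there are a shellable simplicial complex $X\supseteq\Delta$ and a nondegenerate simplicial map $X\to\Delta$ that is the identity on $\Delta$.
\end{corollary}

\begin{example}\label{dunce-ex}
Let $K$ be the triangulation of the dunce hat (see \cite{Hachimori}) with maximal faces
\begin{gather*}
124,\ 127,\ 128,\ 134,\ 135,\ 136,\ 156,\ 178,\ 235,\\
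237,\ 238,\ 245,\ 348,\ 367,\ 456,\ 468,\ 678.
\end{gather*}
Every edge lies in at least two triangles, so the last interval of a shelling would be a single triangle. But the number of such intervals equals the reduced Euler characteristic $-1+8-24+17=0$. Hence $K$ is not shellable.

Let $K'$ be the inflation of $K$ in which the vertex $1$ receives one twin, called $9$. Read row by row, the following is a shelling of $K'$:
$$
\begin{array}{lllll}
{[\emptyset,456]}&{[8,468]}&{[7,678]}&{[1,156]}&{[2,245]}\\
{[3,135]}&{[23,235]}&{[36,136]}&{[37,367]}&{[27,237]}\\
{[9,249]}&{[79,279]}&{[89,789]}&{[28,289]}&{[38,238]}\\
{[34,348]}&{[14,134]}&{[12,124]}&{[17,127]}&{[18,178]}\\
{[128,128]}&{[39,349]}&{[59,359]}&{[69,369]}&{[569,569].}
\end{array}
$$
For $m\geq2$ the complex $K_m$ is an inflation of $K'$. Thus $K_m$ is shellable exactly for $m\geq2$.

This contradicts one direction of \cite[Corollary 2.15]{RM}. The argument given there assumes that deleting a shedding face containing the twin vertex returns the original complex. That holds only if the face is the twin vertex itself.
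\end{example}

\section{The results are sharp}

We start with a slightly stronger form of Theorem \ref{sharp-thm}\,(i), which is the case $L=\{\emptyset\}$.

\begin{proposition}\label{two-prop}
Let $K$ and $L$ be simplicial complexes on disjoint vertex sets, with $\dim K\leq2$. If $\Gamma/G(K*L,P)$ is shellable, then so is $K$.
\end{proposition}

\begin{proof}
Let $[\sigma_1,\tau_1],\ldots,[\sigma_r,\tau_r]$ be a shelling. The sets $c(\tau_i)\cap V(K)$ run through the maximal faces of $K$, possibly with repetitions. Order these faces by first appearance.

Suppose that $F$ first appears at step $i$. Let $\mathcal N$ be the family of subsets of $F$ that lie in no earlier maximal face of $K$, or equivalently in no $c(\tau_j)$ with $j<i$. It contains $F$ and is closed upwards in $2^F$. We must show that it is an interval.

Put $R=c(\sigma_i)$. For $\rho\in\mathcal N$, the cell $\tau_i|_\rho$ lies in no earlier $\tau_j$, so $R\subseteq\rho$. Thus $\mathcal N\subseteq[R,F]$. If $\#R\leq1$, then $\sigma_i$ is the only cell with content $R$, so $R\in\mathcal N$ and $\mathcal N=[R,F]$. If $\#R\geq2$, then $[R,F]$ has at most two elements, and again $\mathcal N$ is an interval.
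\end{proof}

In higher dimensions the converse of Theorem \ref{shell-thm} fails because the position of a letter relative to a fixed subword acts as a color.

\begin{lemma}\label{position-lem}
Let $\Delta$ be pure of dimension $d$, let $\sigma$ be a face with $k$ vertices, and let $L=\link_\Delta(\sigma)$. If $L_{k+1}$ is shellable, then the family $\{w\in\Gamma(\Delta):\sigma\subseteq c(w)\}$ is $d$-shellable.
\end{lemma}

\begin{proof}
Words in which the letters of $\sigma$ occur in different orders are incomparable. So we may fix this order, say $a_1\cdots a_k$. The words in question then have the form $w_1a_1w_2\cdots w_ka_kw_{k+1}$, with possibly empty words $w_i$. Delete $a_1,\ldots,a_k$, and give color $i$ to the letters of $w_i$. This is a poset isomorphism onto $\Gamma(L_{k+1},Q)$, where $(s,i)<_Q(t,j)$ if and only if $i<j$. The latter complex is pure, and it is shellable by Theorem \ref{shell-thm}.
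\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{sharp-thm} (ii)}]
If $\Delta$ is pure and $\Gamma(\Delta)$ is shellable, then $\Delta$ and its links are homotopy CM by Theorem \ref{cm-thm}.

Conversely, let $L$ be homotopy CM of dimension $e$. By Theorem \ref{cm-thm}, there is a $k\geq1$ such that $L_{k+1}$ is shellable. Let $N$ be the $(e+1)$-skeleton of a simplex that has at least $e+2$ vertices and contains $L$. Let $\sigma$ be a set of $k$ new vertices, and put
$$\Delta=(\partial\sigma*N)\cup(\sigma+L).$$
This is a pure complex of dimension $d=k+e$ with $\link_\Delta(\sigma)=L$. The complex $\partial\sigma*N$ is $d$-shellable, and hence so is $\Gamma(\partial\sigma*N)$. The remaining cells of $\Gamma(\Delta)$ form a $d$-shellable family by Lemma \ref{position-lem}. Thus $\Gamma(\Delta)$ is shellable.

If $L$ is the complex $K$ of Example \ref{dunce-ex}, every $k\geq1$ will do, so every $d\geq3$ occurs. In this case $\Delta$ is not shellable, since one of its links is not.
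\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{sharp-thm} (iii)}]
Suppose that a computable bound exists. By Theorem \ref{cm-thm}, a finite search then decides whether a pure $d$-dimensional complex is homotopy CM. We show that this would decide whether a finitely presented group is trivial, which is impossible by the Adian-Rabin theorem \cite{Rabin}.

From a presentation, construct a connected simplicial complex $A$ with at least one edge and with the presented group as its fundamental group. Let $A^+$ consist of all subsets of $V(A)\times[2]$ whose projection is a face of $A$; here the projection need not be injective. Then $A^+$ deformation retracts onto a copy of $A$, its maximal faces have at least four vertices, and its vertex links are cones.

So the $2$-skeleton $B$ of $A^+$ is pure and connected, has connected vertex links, and has the same fundamental group as $A$. It is homotopy CM exactly when the group is trivial. The same holds for $B*2^\sigma$ with $\#\sigma=d-2$, whose links are the links of $B$ together with some cones.
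\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{sharp-thm} (iv)}]
Let $K$ and $K'$ be as in Example \ref{dunce-ex}, and let $Y\subseteq K$ be generated by the first ten triangles of the shelling given there. Put $\Delta=K\cup\cone_z(Y)$. The complex $K'\cup\cone_z(Y)$ is shellable, as the monotone partition $\cone_z(Y)$, $K'\setminus Y$ shows. The map $9\mapsto1$ retracts it onto $\Delta$. So $\Delta$ is sequentially homotopy CM by Lemma \ref{retract-lem}.

The family $K\setminus Y$ consists of the edges and triangles
$$12,\ 14,\ 17,\ 18,\ 28,\ 34,\ 38,\qquad 124,\ 127,\ 128,\ 134,\ 178,\ 238,\ 348.$$
No other face of $\Delta$ contains one of these edges, and each of these triangles contains at least two of them. Call an edge of $\Gamma/G(\Delta_m,P)$ \emph{outer} if it lies over one of the seven edges.

Suppose that $\Gamma/G(\Delta_m,P)$ has a shelling, and let $[\sigma_i,\tau_i]$ be the first interval whose top contains an outer edge. Then $\tau_i$ is a triangle with at least two outer edges. Both lie in $[\sigma_i,\tau_i]$, and hence so does their common vertex. But every vertex lies in a $3$-dimensional cell, because $Y$ contains all vertices of $K$. This contradicts Lemma \ref{first-lem}.
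\end{proof}

Finally, without colors one should not expect an easily checked criterion.

\begin{corollary}
For each fixed $d\geq2$, it is NP-complete to decide for a pure $d$-dimensional complex $\Delta$ whether $\Gamma(\Delta)$ is shellable.
\end{corollary}

\begin{proof}
The problem is in NP because $\Gamma(\Delta)$ has at most $(d+1)!\cdot\#\Delta$ cells. Let $K$ be pure of dimension $2$ and let $\#\sigma=d-2$. By Theorem \ref{shell-thm} and Proposition \ref{two-prop}, the complex $\Gamma(K*2^\sigma)$ is shellable if and only if $K$ is. Deciding shellability of pure $2$-dimensional simplicial complexes is NP-hard \cite{GPPTW}.
\end{proof}

\end{document}
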